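\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bj}{\mathbf j}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fq}{\mathfrak q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{The third critical field in domains with arbitrary corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for large $\kappa$, the two-dimensional Ginzburg-Landau functional passes to the normal state at a single value of the applied field in a class of domains which contains all convex domains and all piecewise $C^1$ domains without cusps. Nothing is assumed about the angles, and holes are allowed. We also prove the conjecture that the magnetic Neumann Laplacian on a non-convex sector has no spectrum below the de Gennes constant. For curvilinear polygons without convex corners we determine the critical field up to $\cO(\kappa^{-1})$: the reentrant corners act on the surface state as Dirichlet conditions.
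\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Type II superconductor becomes normal when the applied magnetic field exceeds a value called $H_{C_3}$. For large values of the Ginzburg-Landau parameter $\kappa$, this value is sensitive to the shape of the sample. For smooth cross sections its asymptotics was found in \cite{LuPa,HeMo,HePa}, and Fournais and Helffer \cite{FH2,FH3} showed that the transition occurs at a single field, given by a linear eigenvalue problem. Bonnaillie-No\"el and Fournais \cite{BF} obtained the corresponding result for curvilinear polygons whose corners are all convex and satisfy a spectral condition. Kachmar and Sundqvist \cite{KS} have recently shown that every convex corner satisfies that condition.

The aim of this paper is to remove the remaining restriction on the angles. We obtain: 1) uniqueness of the transition for arbitrary corners, under a much weaker regularity hypothesis; 2) the ground state energy of non-convex sectors; 3) the asymptotics of $H_{C_3}$ for every curvilinear polygon.

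Let $\Omega\subset\R^2$ be a bounded, connected Lipschitz domain. With $p_{\bA}=-i\nabla-\bA$, the Ginzburg-Landau functional reads
\begin{multline}\label{eq:GL}
\mathcal E_{\kappa,H}[\psi,\bA]=\int_\Omega\Big\{|p_{\kappa H\bA}\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4\Big\}\,dx\\
+\kappa^2H^2\int_{\R^2}|\curl\bA-1|^2\,dx .
\end{multline}
Here $\psi\in H^1(\Omega;\mathbb C)$ and $\bA=\bF+\ba$, where $\bF(x)=\frac12(-x_2,x_1)$ and $\ba\in H^1_{\rm loc}(\R^2;\R^2)$ satisfies $\Div\ba=0$, $\nabla\ba\in L^2(\R^2)$. Gauge equivalent configurations are identified. Minimizers always exist, and $(0,\bF)$ is called the normal state. As in \cite{BF}, we put
\begin{align*}
\underline H_{C_3}(\kappa)&=\inf\{H>0: (0,\bF)\text{ minimizes }\mathcal E_{\kappa,H}\},\\
\overline H_{C_3}(\kappa)&=\inf\{H>0: (0,\bF)\text{ is the only minimizer of }\mathcal E_{\kappa,H'}\text{ for all }H'>H\}.
\end{align*}

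The associated linear problem is given by the quadratic form
\[
Q_B[u]=Q_{\Omega,B}[u]=\int_\Omega|p_{B\bF}u|^2\,dx
\]
on $\{u\in L^2(\Omega):p_{B\bF}u\in L^2(\Omega)\}$, which makes sense for any open set. We write $\lambda_1(B)=\lambda_{1,\Omega}(B)$ for the bottom of its spectrum. For the sector $\Gamma_\alpha=\{r(\cos\theta,\sin\theta):r>0,\ |\theta|<\alpha/2\}$, $0<\alpha\le2\pi$, we set
\[
\mu_1(\alpha)=\lambda_{1,\Gamma_\alpha}(1),\qquad \Theta_0=\mu_1(\pi).
\]
The de Gennes constant $\Theta_0$ satisfies $0.59<\Theta_0<0.6$, see \cite{BN}.

It was conjectured (see \cite{BD} and \cite[Remark 1.1]{BF}) that $\mu_1$ is strictly increasing on $(0,\pi]$ and equal to $\Theta_0$ on $[\pi,2\pi]$. After partial results in \cite{Bo,ELP,BFKR}, it was proved in \cite[Theorem 1.1]{KS} that
\begin{equation}\label{eq:KS}
\mu_1(\alpha)<\Theta_0\qquad\text{for all }\alpha\in(0,\pi).
\end{equation}
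Our first result settles the non-convex part of the conjecture. We do not prove the monotonicity on $(0,\pi]$, and we do not need it.

\begin{theorem}\label{thm:Sector}~\\
Let $K\subsetneq\R^2$ be non-empty, closed and convex. Then $\lambda_{1,\R^2\setminus K}(B)\ge\Theta_0B$ for all $B>0$. Furthermore,
\[
\mu_1(\alpha)=\Theta_0\qquad\text{for all }\alpha\in[\pi,2\pi],
\]
and $\mu_1(\alpha)$ is not an eigenvalue when $\alpha\in(\pi,2\pi]$.
\end{theorem}

We study the critical field under the following hypothesis.

\begin{assumption}\label{ass}~\\
The set $\Omega$ is open, bounded and connected. Near each $p\in\partial\Omega$, in suitable direct orthonormal coordinates centered at $p$, it is given by $x_2>h(x_1)$, where $h$ is Lipschitz and $h'$ has one-sided essential limits at $0$.
\end{assumption}

This holds for all bounded convex domains and for all bounded piecewise $C^1$ domains without cusps. At each $p\in\partial\Omega$ there is a tangent sector, whose opening we denote by $\alpha_p\in(0,2\pi)$. The set of corners, $\Sigma=\{p:\alpha_p\ne\pi\}$, may be empty or infinite. A corner is \emph{convex} if $\alpha_p<\pi$ and \emph{reentrant} if $\alpha_p>\pi$. We define
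\[
\Lambda_1=\inf_{p\in\partial\Omega}\mu_1(\alpha_p).
\]

\begin{theorem}\label{thm:Main}~\\
Let $\Omega$ satisfy Assumption~\ref{ass}. There is $\kappa_0>0$ such that, for $\kappa\ge\kappa_0$, exactly one $H=H^{\rm lin}_{C_3}(\kappa)>0$ solves $\lambda_1(\kappa H)=\kappa^2$, and
\begin{equation}\label{eq:Equal}
\underline H_{C_3}(\kappa)=\overline H_{C_3}(\kappa)=H^{\rm lin}_{C_3}(\kappa).
\end{equation}
For $H<H^{\rm lin}_{C_3}(\kappa)$ every minimizer has $\psi\ne0$, and for $H\ge H^{\rm lin}_{C_3}(\kappa)$ the normal state is the only critical point of $\mathcal E_{\kappa,H}$.

Moreover, $H^{\rm lin}_{C_3}(\kappa)/\kappa\to1/\Lambda_1$ as $\kappa\to\infty$. If $\Omega$ has no convex corner, then $\Lambda_1=\Theta_0$. Otherwise $0<\Lambda_1<\Theta_0$, and the infimum is attained at a convex corner.
\end{theorem}

\begin{remark}~\\
Identity \eqref{eq:Equal} was known for simply connected domains which are either smooth \cite{FH3} or piecewise smooth with only convex corners (\cite[Theorem 1.4]{BF} together with \eqref{eq:KS}). The monotonicity of $\lambda_1$ is obtained in \cite{BF} from a full asymptotic expansion. In \cite{FH3} it comes from localization at the points of maximal curvature, with a separate analysis of the disc (for which see also \cite{LS}). Neither tool is available under Assumption~\ref{ass}. We use instead the isoperimetric inequality and the fact that $\Theta_0>\frac12$.
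\end{remark}

We denote the common value in \eqref{eq:Equal} by $H_{C_3}(\kappa)$. To go beyond the leading order, suppose that $\Omega$ is a \emph{curvilinear polygon}. By this we mean that Assumption~\ref{ass} holds, that $\Sigma$ is finite, and that each component of $\partial\Omega\setminus\Sigma$, called a side, is a $C^\infty$ closed curve or an arc which is $C^\infty$ up to its end points. Let $s$ be the arc length, $k$ the curvature of the sides (positive for a disc), and $k_{\max}=\sup k$. Let $C_1>0$ be the usual universal constant, recalled in \eqref{eq:Constants}, and let $C_2=3C_1\sqrt{\Theta_0}$. We define
\begin{equation}\label{eq:Effective}
\fe(B)=\inf\Big\{\int_{\partial\Omega}\big(C_2|a'|^2-C_1\sqrt B\,k|a|^2\big)ds:\ a\in H^1(\partial\Omega),\ a|_\Sigma=0,\ \|a\|_2=1\Big\}.
\end{equation}

\begin{theorem}\label{thm:Polygon}~\\
Let $\Omega$ be a curvilinear polygon, and let $\kappa\to\infty$.
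\begin{enumerate}
\item If at least one corner is convex, there are real numbers $\eta_j$ such that, in the sense of asymptotic series,
\begin{equation}\label{eq:Series}
H_{C_3}(\kappa)=\frac{\kappa}{\Lambda_1}\Big(1+\sum_{j\ge1}\eta_j\kappa^{-j}\Big).
\end{equation}
\item If no corner is convex, then
\begin{equation}\label{eq:Reentrant}
H_{C_3}(\kappa)=\frac{\kappa}{\Theta_0}-\frac{\fe(\kappa^2/\Theta_0)}{\Theta_0\kappa}+\cO(\kappa^{-1})
=\frac{\kappa}{\Theta_0}+\frac{C_1k_{\max}}{\Theta_0^{3/2}}+\cO(\kappa^{-1/3}).
\end{equation}
\item In case {\rm(2)}, suppose that $k$ takes the value $k_{\max}$ only at end points of sides, and that $k'\ne0$ at each of these. Let $\sigma$ be the smallest of the corresponding values of $|k'|$, and let $-z_1=-2.338\ldots$ be the first zero of the Airy function. Then
\begin{equation}\label{eq:Airy}
H_{C_3}(\kappa)=\frac{\kappa}{\Theta_0}+\frac{C_1k_{\max}}{\Theta_0^{3/2}}-\frac{3^{1/3}z_1C_1\sigma^{2/3}}{\Theta_0^{7/6}}\,\kappa^{-1/3}+o(\kappa^{-1/3}).
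\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}~\\
Theorem~\ref{thm:Main} and part {\rm(1)} contain \cite[Theorem 1.4]{BF}. Once Theorem~\ref{thm:Main} is known, part {\rm(1)} follows easily from \cite{BD,KS}; the new asymptotics are {\rm(2)} and {\rm(3)} with $\Sigma\neq\emptyset$. The situation in {\rm(3)} is produced by bending one side near a reentrant vertex. Hence the last remainder in \eqref{eq:Reentrant} is optimal, and \eqref{eq:Series} can fail when all corners are reentrant.

For smooth boundaries, an effective operator of the type \eqref{eq:Effective} underlies \cite{FH1,BHR}. Effective Dirichlet conditions at corners are known for the Robin Laplacian \cite{KOP}.
\end{remark}

Below, $C$ and $c$ denote positive constants independent of $B$, $\kappa$ and $H$.

\section{Spectral analysis of the model problems}

\subsection{The half-line operator}~\\
Let $\xi=\sqrt{\Theta_0}$. We recall (see \cite[Section 3.2]{FH4}) that there is a positive function $\varphi$, normalized in $L^2(\R_+)$, with
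\[
-\varphi''+(\tau-\xi)^2\varphi=\Theta_0\varphi,\qquad\varphi'(0)=0 .
\]
The constants of the introduction are
\begin{equation}\label{eq:Constants}
C_1=\varphi(0)^2/3,\qquad C_2=\xi\varphi(0)^2 .
\end{equation}
We introduce the following functions of $\tau\ge0$:
\[
z=\tau-\xi,\qquad w=-\varphi'/\varphi,\qquad f=w',\qquad v=w-zf,\qquad\omega=(1-f^2)\varphi^2 .
\]
The equation for $\varphi$ gives
\begin{equation}\label{eq:Riccati}
f=w^2-z^2+\Theta_0,\qquad f'=2wf-2z,\qquad v'=-zf',
\end{equation}
and $w(0)=f(0)=v(0)=0$.

\begin{lemma}\label{lem:1D}~\\
For $\tau>0$ we have
\begin{equation}\label{eq:Signs}
0<f<1,\qquad 1-f^2\ge\frac{c}{(1+\tau)^{2}},\qquad\frac{c\tau}{(1+\tau)^2}\le v\le\frac{C\tau}{(1+\tau)^2}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:Integrals}
\int_0^\infty v\varphi^2\,d\tau=C_1,\qquad\int_0^\infty\omega\,d\tau=C_2 .
\end{equation}
Finally, if $h\in H^1_{\rm loc}([0,\infty))$ is real and bounded and $\int_0^\infty\omega h\,d\tau=0$, then
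\begin{equation}\label{eq:Poincare}
\int_0^\infty\varphi^2h^2\,d\tau\le C\int_0^\infty\omega\,h'^2\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}~\\
Let $\nu=(1-\Theta_0)/2>0$ and $G(z)=\int_0^\infty r^{\nu-1}e^{-r^2/4-zr}\,dr$. An integration by parts gives $G''-2zG'=2\nu G$. Thus $e^{-z^2/2}G(z)$ is a square integrable solution of the equation for $\varphi$, hence a multiple of $\varphi$. In particular $\varphi$ has Gaussian decay. Let $M>0$ and $V>0$ be the mean and the variance of the probability density $G(z)^{-1}r^{\nu-1}e^{-r^2/4-zr}$ on $\R_+$. Then $M=-G'/G$ and $M'=-V$, so
\[
w=z+M,\qquad f=1-V<1,\qquad v=M+zV .
\]
The substitution $r\mapsto r/z$ shows that $zM\to\nu$ and $z^2V\to\nu$ as $z\to\infty$.

By \eqref{eq:Riccati}, $(f\varphi^2)'=-2z\varphi^2$. So $f\varphi^2$ first increases and then decreases. It vanishes at $0$ and at infinity, and therefore $f>0$ and $0<w<\tau$ for $\tau>0$. Now $v=w-zf>0$ where $z<0$, and $v=M+zV>0$ where $z\ge0$. Together with $v'(0)=2\xi^2$, $zv\to2\nu$ and $z^2(1-f)\to\nu$, this proves \eqref{eq:Signs}.

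From \eqref{eq:Riccati} we also get
\[
\big(\varphi^2(zv+\Theta_0f)\big)'=(3v-2w)\varphi^2,\qquad\big(\varphi^2(z-wf)\big)'=\omega .
\]
Since $2\int w\varphi^2=\varphi(0)^2$, integration yields \eqref{eq:Integrals}.

As $w\ge\max(0,z)$, we have $(\varphi^2/(1+\tau))'\le-c\varphi^2$. With $h_0=h-h(0)$, an integration by parts gives
\[
c\int\varphi^2h_0^2\le2\int\frac{\varphi^2|h_0h'|}{1+\tau}.
\]
By Cauchy-Schwarz and \eqref{eq:Signs}, $\int\varphi^2h_0^2\le C\int\omega h'^2$. Since $h(0)=-C_2^{-1}\int\omega h_0$, we obtain \eqref{eq:Poincare}.
\end{proof}

\subsection{An energy identity}~\\
The identity below is a linear counterpart of the energy splitting used by Correggi and Rougerie \cite{CR} in the surface superconductivity regime; see \cite{CG} for corners in that regime. The inequality $f<1$ corresponds to the positivity of their cost function. What we exploit in addition is the sign of $v$ and the sharp factor $1-f^2$ in \eqref{eq:Modulus}.

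In this subsection $\Omega\subsetneq\R^2$ is any open set, and $t(x)=\dist(x,\R^2\setminus\Omega)$. From now on we write $b=\sqrt B$, and the functions $z,w,f,v,\varphi,\omega$ are evaluated at $\tau=bt(x)$. Let $\bN=\nabla t$, and let $\bT$ be such that $(\bT,\bN)$ is a direct orthonormal frame. With $D=\nabla-iB\bF$, $D_T=\bT\cdot D$ and $D_N=\bN\cdot D$, define
\begin{equation}\label{eq:R}
\begin{gathered}
X=D_Tu-ibzu,\qquad Y=D_Nu+bwu,\\
R[u]=|X|^2+|Y|^2-2f\operatorname{Im}(\overline XY).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:Identity}~\\
Suppose that, on $\{0<t<2t_0\}$, $\nabla t$ is locally Lipschitz and $|\Delta t|\le C/t$. If $u\in H^1(\Omega)$ has bounded support and vanishes for $t\ge t_0$, then
\begin{equation}\label{eq:Identity}
Q_B[u]=\Theta_0B\|u\|_2^2+\int_\Omega\big\{R[u]+b\,v\,\Delta t\,|u|^2\big\}\,dx .
\end{equation}
Moreover, almost everywhere,
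\begin{equation}\label{eq:Modulus}
R[u]\ge\omega\,\big|\nabla(|u|/\varphi)\big|^2 .
\end{equation}
\end{proposition}

\begin{proof}~\\
Let first $u$ be smooth. Put $\rho=|u|^2$, $\bj=\operatorname{Im}(\overline uDu)$ and $j_T=\bj\cdot\bT$. Since $[D_1,D_2]=-iB$, we have $\curl\bj=2\operatorname{Im}(\overline{D_Tu}\,D_Nu)-B\rho$. Expanding, we find
\begin{align*}
|X|^2+|Y|^2&=|Du|^2-2bzj_T+bw\,\partial_N\rho+B(z^2+w^2)\rho,\\
2\operatorname{Im}(\overline XY)&=\curl\bj+B\rho-2bwj_T+bz\,\partial_N\rho+2Bzw\rho .
\end{align*}
Hence, by \eqref{eq:Riccati},
\[
R[u]=|Du|^2+bf'j_T-f\curl\bj+bv\,\partial_N\rho+B(v'-\Theta_0)\rho .
\]
Now $\curl(f\bj)=f\curl\bj-bf'j_T$ and $\Div(bv\rho\bN)=bv\,\partial_N\rho+Bv'\rho+bv\,\Delta t\,\rho$. Therefore
\begin{equation}\label{eq:Pointwise}
|Du|^2=R[u]+(\Theta_0B+bv\,\Delta t)\rho+\curl(f\bj)-\Div(bv\rho\bN).
\end{equation}
We integrate \eqref{eq:Pointwise} against $\chi_\varepsilon=\min(1,(t/\varepsilon-1)_+)$ and move the derivatives in the last two terms onto $\chi_\varepsilon$. By mollification, the resulting formula holds for every $u$ as in the statement. Since $f$ and $v$ are $\cO(\tau)$, those two terms are bounded by
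\[
Cb\int_{\{0<t\le2\varepsilon\}}(|\bj|+b\rho)\,dx,
\]
which tends to $0$ with $\varepsilon$. As $v\Delta t$ is bounded, \eqref{eq:Identity} follows by dominated convergence.

Since $|f|<1$ we have $R[u]\ge0$, which proves \eqref{eq:Modulus} almost everywhere on $\{u=0\}$. Where $u\ne0$, write $X=(X_1+iX_2)u/|u|$ and $Y=(Y_1+iY_2)u/|u|$ with $X_j,Y_j$ real. Then
\[
R[u]=(1-f^2)(X_1^2+Y_1^2)+(Y_2-fX_1)^2+(X_2+fY_1)^2 .
\]
The numbers $X_1=\partial_T|u|$ and $Y_1=\partial_N|u|+bw|u|$ are the components of $\varphi\nabla(|u|/\varphi)$. This gives \eqref{eq:Modulus}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Sector}}~\\
Let $\Omega=\R^2\setminus K$ and let $P_K$ be the projection onto $K$, which is $1$-Lipschitz. The function $t$ is convex and $\nabla t=(x-P_Kx)/t$ on $\Omega$. Thus $\nabla t$ is locally Lipschitz and $0\le\Delta t\le C/t$, so Proposition~\ref{prop:Identity} applies for every $t_0$. Functions of bounded support are dense in the form domain. Hence, on the entire form domain,
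\begin{equation}\label{eq:Hardy}
Q_B[u]\ge\Theta_0B\|u\|_2^2+b\int_\Omega v\,\Delta t\,|u|^2\,dx\ge\Theta_0B\|u\|_2^2 .
\end{equation}

For $\alpha\in[\pi,2\pi]$ the complement of $\Gamma_\alpha$ is convex, so $\mu_1(\alpha)\ge\Theta_0$. For the opposite inequality, take a test function of bounded support for the half-plane and move it far out along an edge by a magnetic translation.

If $\alpha>\pi$, then $\Delta t=1/|x|$ on $\Gamma_{\alpha-\pi}$. By \eqref{eq:Hardy}, an eigenfunction with eigenvalue $\Theta_0$ would vanish on this open set. Being real analytic in $\Gamma_\alpha$, it would vanish identically.
\qed

\section{Spectral analysis in bounded domains}

Throughout this section $\Omega$ satisfies Assumption~\ref{ass}. We will use the standard inequality
\begin{equation}\label{eq:Interior}
\|p_{B\bA}u\|_2^2\ge B\int_\Omega\curl\bA\,|u|^2\,dx,\qquad u\in H^1_0(\Omega),\quad \bA\in H^1(\Omega).
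\end{equation}
We also use that $\mu_1(\alpha)>0$ for all $\alpha$, see \cite{Bo}.

\subsection{Leading order of $\lambda_1(B)$}~\\
For curvilinear polygons, the limit in the next lemma goes back to \cite{Bo}.

\begin{lemma}\label{lem:Leading}~\\
For $\eta\in(0,1)$, each $p\in\partial\Omega$ has a neighborhood $U_p$ such that
\begin{equation}\label{eq:Local}
Q_B[u]\ge(1-\eta)^2\mu_1(\alpha_p)B\|u\|_2^2
\end{equation}
for all $B>0$ and all $u\in H^1(\Omega)$ supported in $U_p$. As $B\to\infty$, $\lambda_1(B)/B\to\Lambda_1$.

If there is no convex corner, then $\Lambda_1=\Theta_0$. Otherwise $0<\Lambda_1<\Theta_0$, and
\[
\Sigma_1:=\{p\in\partial\Omega:\mu_1(\alpha_p)=\Lambda_1\}
\]
is a finite, non-empty set of convex corners.
\end{lemma}

\begin{proof}~\\
In the coordinates of Assumption~\ref{ass}, the tangent sector is $\{x_2>h_0(x_1)\}$, where $h_0$ is linear on each half-axis. Near $0$, the difference $q=h-h_0$ satisfies $|q'|\le\eta$. The shear $\Psi(x)=(x_1,x_2-q(x_1))$ preserves area and maps $\Omega$ locally onto the sector. We use the gauge $(-x_2,0)$, in which $D=(\partial_1+iBx_2,\partial_2)$, and write
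\[
u(x)=\exp\Big(-iB\int_0^{x_1}q\Big)\,\tilde u(\Psi(x)).
\]
Up to the phase factor, $Du=(D_1\tilde u-q'D_2\tilde u,\,D_2\tilde u)\circ\Psi$. Consequently
\begin{equation}\label{eq:Shear}
\|u\|_2=\|\tilde u\|_2,\qquad(1-\eta)\|D\tilde u\|_2\le\|Du\|_2\le(1+\eta)\|D\tilde u\|_2 .
\end{equation}
By scaling in the sector, this proves \eqref{eq:Local}.

Take $\tilde u(x)=u_0(bx)$, where $u_0$ has bounded support and Rayleigh quotient close to $\mu_1(\alpha_p)$. Since $p$ and $\eta$ are arbitrary, \eqref{eq:Shear} gives $\limsup\lambda_1(B)/B\le\Lambda_1$. Conversely, cover $\overline\Omega$ by $\Omega$ and finitely many $U_p$. The IMS formula, with a partition of unity independent of $B$, gives $\lambda_1(B)\ge(1-\eta)^2\Lambda_1B-C_\eta$ by \eqref{eq:Interior} and \eqref{eq:Local}. Here we used $\Lambda_1\le\Theta_0<1$, which is shown next.

All boundary points $p'\ne p$ close to $p$ satisfy $|\alpha_{p'}-\pi|\le2\eta$. By compactness, only finitely many angles differ from $\pi$ by more than a given amount. In particular $\Sigma$ is countable, so $\Lambda_1\le\Theta_0$. Applying \eqref{eq:Shear} with $q=|x_1|\cot(\alpha/2)$, we see that $\mu_1(\alpha)\to\Theta_0$ as $\alpha\to\pi$. The last assertions now follow from Theorem~\ref{thm:Sector} and \eqref{eq:KS}.
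\end{proof}

\subsection{Agmon estimates}~\\
If $u$ is a ground state and $\chi$ is real and Lipschitz, then
\begin{equation}\label{eq:IMS}
Q_B[\chi u]=\lambda_1(B)\|\chi u\|_2^2+\|u\nabla\chi\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:Agmon}~\\
For large $B$, all normalized ground states satisfy
\begin{equation}\label{eq:Agmon}
\|e^{bt/4}u\|_2\le C .
\end{equation}
If $\Lambda_1<\Theta_0$, then $\|u\|_{L^2(K)}=\cO(B^{-\infty})$ for every compact $K\subset\overline\Omega\setminus\Sigma_1$.
\end{lemma}

\begin{proof}~\\
For large $B$ we have $B-\lambda_1(B)\ge B/3$. With $\chi=e^{bt/4}-1$, \eqref{eq:Interior} and \eqref{eq:IMS} give $\|\chi u\|_2/\sqrt3\le(\|\chi u\|_2+1)/4$. This proves \eqref{eq:Agmon}.

Let $p\in\partial\Omega\setminus\Sigma_1$ and choose $\eta$ with $(1-\eta)^2\mu_1(\alpha_p)>\Lambda_1$. By \eqref{eq:Local} and \eqref{eq:IMS}, $\|\chi u\|_2^2\le CB^{-1}\|u\nabla\chi\|_2^2$ for all $\chi$ supported in $U_p$. Iteration with nested cut-off functions shows that $u=\cO(B^{-\infty})$ in $L^2$ on a fixed neighborhood of $p$. Interior points are covered by \eqref{eq:Agmon}.
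\end{proof}

\subsection{Monotonicity of $\lambda_1(B)$}~\\
The boundary consists of finitely many disjoint Lipschitz Jordan curves $\gamma_l$. Let $L_l$ be the length of $\gamma_l$ and $S_l$ the area which it encloses. By the isoperimetric inequality,
\[
\iota:=\max_l\frac{2\pi S_l}{L_l^2}\le\frac12 .
\]
The forms $Q_B$ have the fixed domain $H^1(\Omega)$ and are polynomial in $B$. By analytic perturbation theory \cite[Chapter VII]{Ka}, the one-sided derivatives $\lambda'_{1,\pm}(B)$ exist, and each of them equals
\[
d(u):=-2\int_\Omega\bF\cdot\bj(u)\,dx,\qquad\bj(u)=\operatorname{Re}(\overline u\,p_{B\bF}u),
\]
for some normalized ground state $u$.

\begin{proposition}\label{prop:Monotone}~\\
We have
\[
\limsup_{B\to\infty}|\lambda'_{1,\pm}(B)-\Lambda_1|\le
\begin{cases}0&\text{if }\Lambda_1<\Theta_0,\\ \iota&\text{if }\Lambda_1=\Theta_0.\end{cases}
\]
Since $\iota\le\frac12<\Theta_0$, the function $\lambda_1$ is strictly increasing for large $B$.
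\end{proposition}

We split $d(u)$ into a local part and the currents circulating along the curves $\gamma_l$. The local part is treated as in \cite{FH3}, with a gauge vanishing on the boundary and increments proportional to $B$. The currents are bounded by twisting the phase, as in Bloch's classical argument on persistent currents \cite{Bohm}.

\begin{proof}~\\
{\bf Step 1: a gauge near $\gamma_l$.}
Let $\vartheta_l$ be the polar angle about a point enclosed by $\gamma_l$, and let $\Phi_l=S_l/(2\pi)$. The field $\bF_l=\bF-\Phi_l\nabla\vartheta_l$ is smooth near $\gamma_l$ and has zero circulation along $\gamma_l$. It therefore has a primitive $q_l$ on this curve. The shorter arc joining $x,y\in\gamma_l$ has length at most $C|x-y|$, so
\[
|q_l(y)-q_l(x)-\bF_l(x)\cdot(y-x)|\le C|x-y|^2 .
\]
By Whitney's extension theorem \cite[Chapter VI, Theorem 4]{St}, $q_l$ extends to a function in $C^{1,1}(\R^2)$ with $\nabla q_l=\bF_l$ on $\gamma_l$. Thus, in $\Omega$ near $\gamma_l$,
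\begin{equation}\label{eq:Gauge}
\bF=\ba_l+\Phi_l\nabla\vartheta_l+\nabla q_l,\qquad|\ba_l|\le Ct .
\end{equation}

\noindent{\bf Step 2: a slowly varying angle.}
Fix $\delta\in(0,\frac12)$. Choose points $p_1,\dots,p_n,p_{n+1}=p_1$, $n\geq3$, in counterclockwise order on $\gamma_l$, such that the chords $\ell_i=|p_{i+1}-p_i|$ satisfy $\sum\ell_i\ge(1-\delta)L_l$. If $\Lambda_1<\Theta_0$, we include all points of $\Sigma_1\cap\gamma_l$ among them.

Let $\sigma_i(x)$ be the number $(x-p_i)\cdot(p_{i+1}-p_i)/\ell_i$, truncated to the interval $[\delta\ell_i,(1-\delta)\ell_i]$. This function is $1$-Lipschitz, and it is constant near $p_i$ and near $p_{i+1}$. Near the arc from $p_i$ to $p_{i+1}$ put
\[
\theta_l=c_i+\frac{2\pi\sigma_i}{(1-2\delta)\sum_j\ell_j},
\]
with constants $c_i$ making consecutive definitions agree. The total increment along $\gamma_l$ is $2\pi$. Hence, on a small neighborhood $N_l$ of $\gamma_l$, both $e^{i\theta_l}$ and $\theta_l-\vartheta_l$ are single valued and locally Lipschitz, and
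\begin{equation}\label{eq:Slow}
|\nabla\theta_l|\le\frac{2\pi}{(1-2\delta)^2L_l}.
\end{equation}
We take the $N_l$ disjoint and so small that \eqref{eq:Gauge} holds on $N_l\cap\Omega$.

\noindent{\bf Step 3: decomposition of $d(u)$.}
Let $\zeta_l\in C_0^\infty(N_l;[0,1])$ be equal to $1$ near $\gamma_l$. For a normalized ground state $u$, put $u_l=\zeta_lu$ and $m_l=\|u_l\|_2^2$. All remainders below are uniform in $u$. By \eqref{eq:IMS} and \eqref{eq:Agmon},
\begin{equation}\label{eq:Pieces}
Q_B[u_l]=\lambda_1(B)m_l+o(1),\qquad\sum_lm_l=1+o(1),\qquad\|\ba_lu_l\|_2^2\le C/B .
\end{equation}
Also, $\int_K|\bj(u)|\le\lambda_1(B)^{1/2}\|u\|_{L^2(K)}=o(1)$ for every compact $K\subset\Omega$.

The eigenvalue equation gives $\int\nabla g\cdot\bj(u)=0$ for real Lipschitz $g$. Since $\bj(u_l)=\zeta_l^2\bj(u)$, it follows that $\int\nabla g\cdot\bj(u_l)=o(1)$ for each fixed locally Lipschitz $g$ on $N_l$. We apply this to $q_l$ and to $\theta_l-\vartheta_l$, and get
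\begin{equation}\label{eq:Split}
d(u)=\sum_l(d_l+\Phi_lI_l)+o(1),
\end{equation}
where $d_l=-2\int\ba_l\cdot\bj(u_l)$ and $I_l=-2\int\nabla\theta_l\cdot\bj(u_l)$.

\noindent{\bf Step 4: the local terms.}
Let $\beta=\pm\varepsilon B$ with $\varepsilon\in(0,1)$, and let $n_l$ be an integer with $|n_l-\beta\Phi_l|\le1$. By \eqref{eq:Gauge} and \eqref{eq:Pieces},
\begin{align*}
\lambda_1(B+\beta)m_l&\le Q_{B+\beta}\big[e^{i(\beta q_l+n_l\vartheta_l)}u_l\big]\\
&=\big\|\big(p_{B\bF}-\beta\ba_l+(n_l-\beta\Phi_l)\nabla\vartheta_l\big)u_l\big\|_2^2\\
&\le\lambda_1(B)m_l+\beta d_l+C\varepsilon^2B+C\sqrt B .
\end{align*}
Lemma~\ref{lem:Leading} gives $\lambda_1(B+\beta)-\lambda_1(B)=\Lambda_1\beta+o(B)$. Using both signs of $\beta$, we get $\limsup|d_l-\Lambda_1m_l|\le C\varepsilon$. Since $\varepsilon$ is arbitrary, $\sum_ld_l\to\Lambda_1$.

\noindent{\bf Step 5: the currents.}
The variational principle gives
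\[
\lambda_1(B)m_l\le Q_B[e^{\pm i\theta_l}u_l]=Q_B[u_l]\mp I_l+\|u_l\nabla\theta_l\|_2^2 .
\]
Hence $|I_l|\le\|u_l\nabla\theta_l\|_2^2+o(1)$, and by \eqref{eq:Slow},
\[
\sum_l\Phi_l|I_l|\le(1-2\delta)^{-4}\iota+o(1).
\]
If $\Lambda_1<\Theta_0$, then $\nabla\theta_l$ vanishes near $\Sigma_1\cap\gamma_l$, and Lemma~\ref{lem:Agmon} shows that $I_l=o(1)$. We insert these bounds in \eqref{eq:Split} and let $\delta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}

The comparison with the linear problem follows the scheme of \cite{FH2,BF}; see also \cite{FH4}. We give a short version which applies to all critical points.

\begin{proposition}\label{prop:Nonlinear}~\\
Let $\kappa$ be sufficiently large. If $H>0$ and $\lambda_1(\kappa H)\ge\kappa^2$, then the normal state is the only critical point of $\mathcal E_{\kappa,H}$.
\end{proposition}

\begin{proof}~\\
Let $(\psi,\bA)$ be a critical point. Put $B=\kappa H$, $\ba=\bA-\bF$ and $Z=B\|\curl\ba\|_{L^2(\R^2)}$. After a gauge transformation with a linear phase, $\ba$ has mean zero on $\Omega$. Since $\Div\ba=0$, we have $\|\nabla\ba\|_{L^2(\R^2)}=\|\curl\ba\|_{L^2(\R^2)}$. The Sobolev-Poincar\'e inequality therefore gives
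\begin{equation}\label{eq:Sobolev}
B\|\ba\|_{L^4(\Omega)}\le CZ .
\end{equation}
We also have the usual bound $\|\psi\|_\infty\le1$, see \cite{DGP} and \cite[Section 3]{BF}. Varying the functional in the directions $\psi$ and $\ba$, we find
\begin{equation}\label{eq:Stationary}
\|p_{B\bA}\psi\|_2^2=\kappa^2\|\psi\|_2^2-\kappa^2\|\psi\|_4^4,\qquad
Z^2=B\int_\Omega\ba\cdot\operatorname{Re}(\overline\psi\,p_{B\bA}\psi)\,dx .
\end{equation}
By H\"older's inequality and \eqref{eq:Sobolev}, it follows that
\begin{equation}\label{eq:Z}
Z\le C\kappa\|\psi\|_4\|\psi\|_2\le C\kappa .
\end{equation}
If $\psi=0$, then $Z=0$ and we have the normal state. Suppose that $\psi\ne0$.

Since $p_{B\bF}=p_{B\bA}+B\ba$, the hypothesis and \eqref{eq:Stationary} give
\[
\kappa^2\|\psi\|_2^2\le Q_B[\psi]=\kappa^2\|\psi\|_2^2-\kappa^2\|\psi\|_4^4+2Z^2+B^2\|\ba\psi\|_2^2 .
\]
Thus $\kappa^2\|\psi\|_4^4\le CZ^2$, and by \eqref{eq:Z},
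\begin{equation}\label{eq:Spread}
\|\psi\|_4^2\le C_0\|\psi\|_2^2,
\end{equation}
where $C_0$ depends only on $\Omega$.

Fix $\chi\in C_0^\infty(\Omega;[0,1])$ such that $\Omega\cap\{\chi\ne1\}$ has measure at most $(2C_0)^{-2}$. By \eqref{eq:Spread} and Cauchy-Schwarz, $\|\chi\psi\|_2^2\ge\frac12\|\psi\|_2^2$. We test the equation for $\psi$ against $\chi^2\psi$ and use \eqref{eq:Interior}:
\[
B\|\chi\psi\|_2^2-Z\|\psi\|_4^2\le\|p_{B\bA}(\chi\psi)\|_2^2\le\kappa^2\|\chi\psi\|_2^2+\|\psi\nabla\chi\|_2^2 .
\]
With \eqref{eq:Z} and \eqref{eq:Spread}, this yields $B\le\kappa^2+C\kappa$ for $\kappa\ge1$. On the other hand, Lemma~\ref{lem:Leading} implies that $\lambda_1(B)\le\frac35B+C$ for all $B\ge0$. Hence $\kappa^2\le\frac35\kappa^2+C\kappa$, which is false for large $\kappa$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:Main}. The function $\lambda_1$ is continuous and tends to infinity. By Proposition~\ref{prop:Monotone}, it is strictly increasing on some interval $[B_0,\infty)$. So for $\kappa^2>\max_{[0,B_0]}\lambda_1$, the equation $\lambda_1(\kappa H)=\kappa^2$ has a unique solution $H^{\rm lin}_{C_3}(\kappa)$, and
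\[
\lambda_1(\kappa H)<\kappa^2\iff H<H^{\rm lin}_{C_3}(\kappa).
\]
If $H<H^{\rm lin}_{C_3}(\kappa)$ and $u$ is a ground state, then $\mathcal E_{\kappa,H}[\varepsilon u,\bF]<0$ for small $\varepsilon>0$. So every minimizer has $\psi\ne0$. If $H\ge H^{\rm lin}_{C_3}(\kappa)$, Proposition~\ref{prop:Nonlinear} applies. This proves \eqref{eq:Equal}. The remaining statements follow from Lemma~\ref{lem:Leading}.
\qed

\section{Asymptotics for curvilinear polygons}

The main step towards Theorem~\ref{thm:Polygon} is the following linear result.

\begin{proposition}\label{prop:Effective}~\\
If $\Omega$ is a curvilinear polygon without convex corners, then
\[
\lambda_1(B)=\Theta_0B+\fe(B)+\cO(1)\qquad\text{as }B\to\infty .
\]
\end{proposition}

\subsection{Coordinates near the boundary}~\\
Let $\Omega$ be as in Proposition~\ref{prop:Effective}. For small $t_0$, the set $\{0<t<2t_0\}$ is, up to finitely many segments, a disjoint union of pieces of two kinds.
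\begin{itemize}
\item Along each side there is a \emph{strip} with the usual normal coordinates $(s,t)$. With $J=1-tk(s)\in[\frac12,2]$, we have $dx=J\,ds\,dt$ and $\Delta t=-k/J$.
\item At each vertex $p$ there is a \emph{fan}, that is, the circular sector of opening $\alpha_p-\pi>0$ between the two interior normals. There $(t,\theta)$ are polar coordinates about $p$, and $\Delta t=1/t$.
\end{itemize}
The field $\nabla t$ is continuous across the separating segments, so Proposition~\ref{prop:Identity} applies. By the Gauss-Bonnet formula for the outer boundary curve, $k_{\max}>0$.

Put $W=C_1(k_{\max}-k)\ge0$ and
\[
\fq[a]=\int_{\partial\Omega\setminus\Sigma}\big(C_2a'^2+bWa^2\big)\,ds,\qquad\fe_0=\fe(B)+C_1k_{\max}b .
\]
Then $\fe_0$ is the lowest eigenvalue of $\fq$ with Dirichlet conditions on $\Sigma$. A test function on an interval of length $B^{-1/6}$, next to a point where $W$ vanishes, shows that
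\begin{equation}\label{eq:e0}
0\le\fe_0\le CB^{1/3}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:Effective}}~\\
\noindent{\bf Upper bound}\\
Let $a$ be a real normalized minimizer in \eqref{eq:Effective}, supported on a single side. It satisfies $C_2a''=(bW-\fe_0)a$ on that side, so
\[
\|a'\|_2^2\le CB^{1/3},\qquad\|a''\|_2\le Cb .
\]
If the side is a closed curve, put $y=a'$. If it is an arc, parametrized by $[0,L]$, put $y=\min(1,bs,b(L-s))\,a'$. We claim that
\begin{equation}\label{eq:y}
|y|\le|a'|,\qquad\|y-a'\|_2\le C,\qquad\|y'\|_2\le Cb .
\end{equation}
Indeed, $P=C_2a'^2-(bW-\fe_0)a^2$ satisfies $P'=-bW'a^2$ and $\int|P|\le2\fe_0$. Thus $|P|\le Cb$. Within distance $1/b$ of an end point we have $a^2\le b^{-1}\|a'\|_2^2\le C$, hence $a'^2\le Cb$. This proves \eqref{eq:y}.

In the strip, the one-form of $\bF$ differs from $-(t-kt^2/2)\,ds$ by a closed form. After a gauge transformation we may therefore assume that
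\[
D_N=\partial_t,\qquad D_T=J^{-1}\big(\partial_s+iB(t-kt^2/2)-ib\xi+ic_B\big).
\]
Here $c_B=0$ for an arc, while for a closed side of length $L$ the constant $c_B$ can be taken in $[-\pi/L,\pi/L]$. It follows that
\[
D_T-ibz=J^{-1}(\partial_s+ir),\qquad r=k\tau z-k\tau^2/2+c_B=\cO(1+\tau^2).
\]
Our trial state is
\[
u=b^{1/2}\varphi(\tau)\big(a(s)+ib^{-1}w(\tau)y(s)\big),
\]
multiplied by a fixed cut-off function of $t$, equal to $1$ near $0$ and supported in $[0,t_0)$. Since $\varphi$ has Gaussian decay, the cut-off only produces errors $\cO(B^{-\infty})$, and we omit it from the formulas. The functions $a$ and $y$ vanish at the end points, so $u$ extends by zero to an element of $H^1(\Omega)$.

In \eqref{eq:R} we have $Y=ib^{1/2}\varphi fy$ and $X=b^{1/2}\varphi\,(x_1+ix_2)$, where
\begin{align*}
x_1&=J^{-1}(a'-b^{-1}rwy)=a'+\cO\big(b^{-1}(1+\tau)^3|a'|\big),\\
x_2&=J^{-1}(ra+b^{-1}wy').
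\end{align*}
Hence
\[
R[u]=b\varphi^2\big\{(1-f^2)x_1^2+f^2(x_1-y)^2+x_2^2\big\}.
\]
We integrate with $dx=b^{-1}J\,ds\,d\tau$. By \eqref{eq:Integrals}, \eqref{eq:y} and $b^{-1}\|a'\|_2^2\le C$,
\[
\int R[u]\,dx\le C_2\|a'\|_2^2+C,\qquad\int bv\,\Delta t\,|u|^2\,dx=-C_1b\int ka^2\,ds+\cO(1),
\]
and $\|u\|_2^2=1+\cO(b^{-1})$. Since $\fe(B)=\cO(b)$, \eqref{eq:Identity} gives $\lambda_1(B)\le\Theta_0B+\fe(B)+C$.

\medskip\noindent{\bf Lower bound}\\
We cut off a ground state and normalize it. By \eqref{eq:IMS} and \eqref{eq:Agmon}, this gives a function $u$, vanishing for $t\ge t_0$, with
\begin{equation}\label{eq:Cut}
\|u\|_2=1,\qquad Q_B[u]\le\lambda_1(B)+1,\qquad\int_\Omega(1+\tau)^2|u|^2\,dx\le C .
\end{equation}
Write $|u|=b^{1/2}\varphi(\tau)g$, and regard $g$ as a function of $(s,\tau)$ in the strips and of $(\theta,\tau)$ in the fans. For $\tau\ge bt_0$ we set $g=0$ and $J=1$. Let
\[
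E=\lambda_1(B)-\Theta_0B+C_1k_{\max}b .
\]
We must show that $E\ge\fe_0-C$.

We apply \eqref{eq:Identity} and \eqref{eq:Modulus}, and add $C_1k_{\max}b\|u\|_2^2$ to both sides. In the added term we discard the non-negative contribution of the fans, and we replace $J$ by $1$ in the strips, which costs $\cO(1)$ by \eqref{eq:Cut}. We obtain
\begin{equation}\label{eq:Lower1}
E\ge\mathcal T+\mathcal F-C,
\end{equation}
where
\begin{align*}
\mathcal T&=\sum_{\rm strips}\iint\Big\{\omega\big(J^{-1}g_s^2+BJg_\tau^2\big)+b(C_1k_{\max}-kv)\varphi^2g^2\Big\}\,ds\,d\tau,\\
\mathcal F&=b\sum_{\rm fans}\iint\Big\{\frac\omega\tau\,g_\theta^2+v\varphi^2g^2\Big\}\,d\theta\,d\tau\ \ge0 .
\end{align*}

\emph{The strips.} Decompose $g=a(s)+h(s,\tau)$, where $a=C_2^{-1}\int_0^\infty\omega g\,d\tau$. Then $a$ is $H^1$ on each side, $\|a\|_2\le C$, and $\int\omega h\,d\tau=\int\omega h_s\,d\tau=0$. Since $|J^{-1}-1|\le C\tau/b$, we have for almost every $s$
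\[
\int\omega J^{-1}g_s^2\,d\tau\ge\Big(C_2-\frac Cb\Big)a'^2+\frac14\int\omega h_s^2\,d\tau .
\]
With $n(s)^2=\int\varphi^2h^2\,d\tau$, Lemma~\ref{lem:1D} gives
\begin{gather*}
B\int\omega Jg_\tau^2\,d\tau\ge cBn^2,\\
b\int(C_1k_{\max}-kv)\varphi^2g^2\,d\tau\ge bWa^2-Cb\,(|a|n+n^2).
\end{gather*}
For large $B$, the last error is at most $\frac c2Bn^2+Ca^2$. Therefore
\begin{equation}\label{eq:Lower2}
\mathcal T\ge\Big(1-\frac Cb\Big)\fq[a]+c\,\mathcal N-C,\qquad
\mathcal N:=\sum_{\rm strips}\iint\big(\omega h_s^2+B\varphi^2h^2\big)\,ds\,d\tau .
\end{equation}

\emph{The vertices.} Let $s_0$ be an end point of a side. The segment $\{s=s_0\}$ also bounds a fan, and the two traces of $g$ on it agree. For $1\le\tau\le2$, all the weights in $\mathcal F$ and $\mathcal N$ are bounded below. The one-dimensional trace inequalities in $\theta$ and in $s$ give
\[
b\int_1^2g(s_0,\tau)^2\,d\tau\le C\mathcal F,\qquad b\int_1^2h(s_0,\tau)^2\,d\tau\le C\mathcal N .
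\]
Thus $b\,a(s_0)^2\le C(\mathcal F+\mathcal N)$. Let $\mathcal A$ be the sum of the numbers $a(s_0)^2$ over all end points of all sides. From \eqref{eq:Lower1} and \eqref{eq:Lower2} we get, for some $c_0>0$,
\begin{equation}\label{eq:Lower3}
E\ge\Big(1-\frac Cb\Big)\big(\fq[a]+c_0b\mathcal A\big)+c_0(\mathcal F+\mathcal N)-C .
\end{equation}

\emph{Passage to Dirichlet conditions.} Let $\delta=M/b$ with $M=4C_2/c_0$. On an arc $[0,L]$, extend $a$ affinely to $[-\delta,L+\delta]$ so that it vanishes at $-\delta$ and $L+\delta$. Then put
\[
\tilde a(s)=a\big((1+2\delta/L)s-\delta\big),\qquad s\in[0,L].
\]
On closed sides put $\tilde a=a$. The function $\tilde a$ vanishes on $\Sigma$. The change of variable moves points by at most $\delta$, and $W$ is bounded and Lipschitz on each side. Hence $\|\tilde a\|_2^2\ge(1-C/b)\|a\|_2^2$ and
\[
\fq[\tilde a]\le\Big(1+\frac Cb\Big)\fq[a]+\Big(\frac{2C_2}{\delta}+C\Big)\mathcal A+C .
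\]
We have $2C_2/\delta=c_0b/2$ and $\fq[\tilde a]\ge\fe_0\|\tilde a\|_2^2$. Since $\fe_0/b$ is bounded, \eqref{eq:Lower3} gives, for large $B$,
\begin{equation}\label{eq:Lower4}
E\ge\fe_0\|a\|_2^2+c_0(\mathcal F+\mathcal N)-C .
\end{equation}

\emph{The mass.} The second term of $\mathcal F$ equals $B\int_{\rm fans}\tau^{-1}v|u|^2\,dx$. By Cauchy-Schwarz, \eqref{eq:Cut} and \eqref{eq:Signs},
\[
\int_{\rm fans}|u|^2\,dx\le C\Big(\int_{\rm fans}\frac{|u|^2}{(1+\tau)^2}\,dx\Big)^{1/2}\le\frac Cb\,\mathcal F^{1/2}.
\]
In the strips, \eqref{eq:Cut} and $\|n\|_2\le b^{-1}\mathcal N^{1/2}$ give
\[
\int_{\rm strips}|u|^2\,dx\le\sum_{\rm strips}\iint\varphi^2g^2\,ds\,d\tau+\frac Cb\le\|a\|_2^2+\frac Cb\big(1+\mathcal N^{1/2}\big).
\]
The two masses add up to $1$. So by \eqref{eq:e0},
\[
\fe_0\|a\|_2^2\ge\fe_0-CB^{-1/6}\big(1+\mathcal F^{1/2}+\mathcal N^{1/2}\big).
\]
Inserting this in \eqref{eq:Lower4}, we conclude that $E\ge\fe_0-C$.
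\qed

\subsection{Proof of Theorem~\ref{thm:Polygon}}~\\
By Theorem~\ref{thm:Main}, $B=\kappa H_{C_3}(\kappa)$ solves $\lambda_1(B)=\kappa^2$.

\medskip\noindent{\bf Part (1)}\\
We use \cite[Theorem 7.1]{BD} in the following form: for a simply connected curvilinear polygon with a single corner, of opening $\alpha<\pi$ with $\mu_1(\alpha)<\Theta_0$, the quotient $\lambda_1(B)/B$ has a complete asymptotic expansion in powers of $B^{-1/2}$, with leading term $\mu_1(\alpha)$.

For each $p\in\Sigma_1$, choose such a polygon $\Omega_p$ which coincides with $\Omega$ near $p$. By Lemma~\ref{lem:Agmon}, the ground states of $\Omega$ are $\cO(B^{-\infty})$ away from $\Sigma_1$, and those of $\Omega_p$ are $\cO(B^{-\infty})$ away from $p$. We cut them off near these points and use them as trial states in the other domains. By \eqref{eq:IMS},
\[
\lambda_{1,\Omega}(B)=\min_{p\in\Sigma_1}\lambda_{1,\Omega_p}(B)+\cO(B^{-\infty}).
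\]
The minimum has the expansion whose sequence of coefficients is lexicographically smallest. Thus $\kappa=\sqrt{\lambda_1(B)}$ has an expansion $\sqrt{\Lambda_1}\,b\,(1+\sum_{j\geq1} c_jb^{-j})$. Inverting it gives an expansion of $b/\kappa$ in powers of $\kappa^{-1}$. Since $H_{C_3}=b^2/\kappa$, this proves \eqref{eq:Series}.

\medskip\noindent{\bf Part (2)}\\
Let $B_*=\kappa^2/\Theta_0$. Proposition~\ref{prop:Effective} gives
\[
\Theta_0(B-B_*)=-\fe(B)+\cO(1)=\cO(\kappa).
\]
By \eqref{eq:Effective}, $|\fe(B)-\fe(B_*)|\le C|\sqrt B-\sqrt{B_*}|\le C$. Dividing by $\Theta_0\kappa$, we get the first equality in \eqref{eq:Reentrant}. The second one follows from \eqref{eq:e0}.

\medskip\noindent{\bf Part (3)}\\
Let $\eta>0$. Near an end point $s_0$ with $k(s_0)=k_{\max}$, the potential $W$ lies between the two functions $(1\pm\eta)C_1|k'(s_0)|\,|s-s_0|$. Outside fixed neighborhoods of these end points, $W$ is bounded below by a positive constant. For $\beta>0$, the Dirichlet operator $-C_2\,d^2/ds^2+\beta s$ on $\R_+$ has lowest eigenvalue $z_1C_2^{1/3}\beta^{2/3}$. A fixed IMS partition for the lower bound, and a truncated Airy function for the upper bound, therefore give
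\[
\fe_0=\big(z_1C_2^{1/3}(C_1\sigma)^{2/3}+o(1)\big)B^{1/3}.
\]
We evaluate this at $B_*$, use $C_2=3C_1\Theta_0^{1/2}$, and insert the result in the first equality of \eqref{eq:Reentrant}. This proves \eqref{eq:Airy}.
\qed

\begin{thebibliography}{99}

\bibitem{Bohm} D.~Bohm, \emph{Note on a theorem of Bloch concerning possible causes of superconductivity}, Phys. Rev. 75 (1949).

\bibitem{Bo} V.~Bonnaillie, \emph{On the fundamental state energy for a Schr\"odinger operator with magnetic field in domains with corners}, Asymptot. Anal. 41 (2005).

\bibitem{BN} V.~Bonnaillie-No\"el, \emph{Harmonic oscillators with Neumann condition on the half-line}, Commun. Pure Appl. Anal. 11 (2012).

\bibitem{BD} V.~Bonnaillie-No\"el and M.~Dauge, \emph{Asymptotics for the low-lying eigenstates of the Schr\"odinger operator with magnetic field near corners}, Ann. Henri Poincar\'e 7 (2006).

\bibitem{BF} V.~Bonnaillie-No\"el and S.~Fournais, \emph{Superconductivity in domains with corners}, Rev. Math. Phys. 19 (2007); arXiv:math/0702438.

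\bibitem{BFKR} V.~Bonnaillie-No\"el, S.~Fournais, A.~Kachmar and N.~Raymond, \emph{Discrete spectrum of the magnetic Laplacian on perturbed half-planes}, Bull. Lond. Math. Soc. 56 (2024).

\bibitem{BHR} V.~Bonnaillie-No\"el, F.~H\'erau and N.~Raymond, \emph{Purely magnetic tunneling effect in two dimensions}, Invent. Math. 227 (2022).

\bibitem{CG} M.~Correggi and E.~L.~Giacomelli, \emph{Effects of corners in surface superconductivity}, arXiv:1908.10112.

\bibitem{CR} M.~Correggi and N.~Rougerie, \emph{On the Ginzburg-Landau functional in the surface superconductivity regime}, Comm. Math. Phys. 332 (2014).

\bibitem{DGP} Q.~Du, M.~D.~Gunzburger and J.~S.~Peterson, \emph{Analysis and approximation of the Ginzburg-Landau model of superconductivity}, SIAM Rev. 34 (1992).

\bibitem{ELP} P.~Exner, V.~Lotoreichik and A.~P\'erez-Obiol, \emph{On the bound states of magnetic Laplacians on wedges}, Rep. Math. Phys. 82 (2018).

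\bibitem{FH1} S.~Fournais and B.~Helffer, \emph{Accurate eigenvalue asymptotics for the magnetic Neumann Laplacian}, Ann. Inst. Fourier 56 (2006).

\bibitem{FH2} S.~Fournais and B.~Helffer, \emph{On the third critical field in Ginzburg-Landau theory}, Comm. Math. Phys. 266 (2006).

\bibitem{FH3} S.~Fournais and B.~Helffer, \emph{Strong diamagnetism for general domains and applications}, Ann. Inst. Fourier 57 (2007); arXiv:math-ph/0607071.

\bibitem{FH4} S.~Fournais and B.~Helffer, \emph{Spectral Methods in Surface Superconductivity}, Birkh\"auser, 2010.

\bibitem{HeMo} B.~Helffer and A.~Morame, \emph{Magnetic bottles in connection with superconductivity}, J. Funct. Anal. 185 (2001).

\bibitem{HePa} B.~Helffer and X.-B.~Pan, \emph{Upper critical field and location of surface nucleation of superconductivity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003).

\bibitem{KS} A.~Kachmar and M.~Sundqvist, \emph{Bound states for the magnetic Neumann Laplacian in planar sectors}, arXiv:2607.12600 (2026).

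\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KOP} M.~Khalile, T.~Ourmi\`eres-Bonafos and K.~Pankrashkin, \emph{Effective operators for Robin eigenvalues in domains with corners}, Ann. Inst. Fourier 70 (2020).

\bibitem{LS} C.~L\'ena and M.~Sundqvist, \emph{Monotonicity and the de Gennes bound for the magnetic Neumann Laplacian in the disk}, arXiv:2609.08774 (2026).

\bibitem{LuPa} K.~Lu and X.-B.~Pan, \emph{Estimates of the upper critical field for the Ginzburg-Landau equations of superconductivity}, Physica D 127 (1999).

\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
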